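\documentclass[11pt,a4paper]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cm}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\rd}{rd}

\title{Integrality Properties of Singular Moduli:\\ Bounds Independent of the Height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\alpha$ be an algebraic number of degree $d$ that is not a singular modulus. Schmid bounded the discriminant $\Delta$ of a singular modulus $j$ for which $j-\alpha$ is a unit. His bound is exponential in the degree and the height of $\alpha$. We prove the effective bound $|\Delta|\ll_\eps d^{16+\eps}$, in which the height does not appear, provided that no conjugate of $\alpha$ is related to its complex conjugate by a cyclic isogeny of degree at most $64d^2$. This condition holds for almost all integers of any totally imaginary number field. For arbitrary $\alpha$ the same bound holds with at most one exceptional discriminant for each archimedean place at which the condition fails.
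\end{abstract}

\section{Introduction}

A singular modulus is the $j$--invariant of an elliptic curve with complex multiplication, and its discriminant $\Delta$ is that of the endomorphism ring. The singular moduli of discriminant $\Delta$ are algebraic integers. They form one Galois orbit, whose size is the class number $\cm(\Delta)$.

Habegger \cite{Hab} proved, ineffectively, that for each algebraic $\alpha$ the difference $j-\alpha$ is a unit for only finitely many singular moduli $j$. When $\alpha$ is itself a singular modulus much more is known. The difference is never a unit, by Bilu, Habegger and K\"uhne \cite{BHK} for $\alpha=0$ and by Li \cite{Li} in general, and $S$--units are treated in \cite{HMR,Cam}. For all other $\alpha$, Schmid \cite{Sch} made Habegger's theorem explicit. His bound for $|\Delta|$ exceeds $\exp(10^{49}d^7h(\alpha)^2)$, where $d$ is the degree and $h(\alpha)$ the absolute logarithmic height of $\alpha$.

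In the analogous problem for roots of unity, Schinzel's theorem on primitive divisors \cite{Schi} gives a bound that depends on the degree alone. The reason is that lower bounds for linear forms in logarithms are linear in $h(\alpha)$. The lower bounds for linear forms in periods used in \cite{Hab,Sch} are not linear in the height of the curve. We remove the height by a different argument.

Let $\Phi_m\in\Z[X,Y]$ be the modular polynomial of level $m$. We call an archimedean place of $\Q(\alpha)$, given by an embedding $\sigma$, \emph{quasi--real} if
\[
\Phi_m\bigl(\sigma(\alpha),\overline{\sigma(\alpha)}\bigr)=0\quad\text{for some } m\le 64d^2 .
\]
Real places are quasi--real, as $\Phi_1=X-Y$. Let $r(\alpha)$ be the number of quasi--real places.

\begin{theorem}\label{thm:main}
For every $\eps>0$ there is an effectively computable constant $c(\eps)$ with the following property. Let $\alpha$ be an algebraic number of degree $d$ that is not a singular modulus. Consider the discriminants $\Delta$ of the singular moduli $j$ for which $j-\alpha$ is an algebraic unit.
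\begin{enumerate}
\item[(i)] If $r(\alpha)=0$, then all of them satisfy
\begin{equation}\label{eq:main}
|\Delta|\le c(\eps)\,d^{16+\eps}.
\end{equation}
\item[(ii)] In general at most $r(\alpha)$ of them violate \eqref{eq:main}, and these satisfy $|\Delta|\le c(\eps)\,(d^2h(\alpha))^{4+\eps}$.
\end{enumerate}
\end{theorem}

The proof gives more. If $\alpha$ is an algebraic integer, the assumption that $j-\alpha$ is a unit can be weakened to
\begin{equation}\label{eq:smallnorm}
\frac{\log|N_{\Q(j,\alpha)/\Q}(j-\alpha)|}{[\Q(j,\alpha):\Q]}<\frac12\max\{h(j),h(\alpha)\}.
\end{equation}

In a totally imaginary number field $K$ the elements with $r(\alpha)>0$ lie on an algebraic hypersurface of $K\otimes\mathbb R$. So (i) applies to almost all integers of $K$. If the Galois group is large, it applies to all irrational ones.

\begin{cor}\label{cor:generic}
Let $K$ be a totally imaginary number field of degree $d\ge8$ whose Galois closure has group $A_d$ or $S_d$. If $\alpha\in K\setminus\Q$ and $j-\alpha$ is a unit, then \eqref{eq:main} holds. There are only finitely many such pairs $(j,\alpha)$ with $j\notin\Q$, and they can be effectively determined.
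\end{cor}

The exponent in (i) cannot be smaller than $2$, as we show at the end of Section \ref{sec:proof}. The natural conjecture is that $|\Delta|\ll_\eps d^{2+\eps}$ for all $\alpha$, with no exception. Theorem \ref{thm:main} falls short of this in the exponent and at the quasi--real places. Even for $\alpha\in\Z$ we do not rule out one exceptional discriminant. Also, in contrast to \cite{Sch}, we do not compute the constants.

Here is an outline of the proof. Put $n=\cm(\Delta)$ and $H=\max\{h(j),h(\alpha)\}$, and think of $d$ as fixed. If $j-\alpha$ is a unit, the counting argument of \cite{BHK,Sch} shows that, after conjugation, $j$ and $\alpha$ agree to a relative precision $e^{-\lambda}$ with $\lambda\gg nH$. Transcendence theory gives $\lambda\ll H^3$. This is a contradiction unless $h(\alpha)\gg n^{1/2}$.

For large heights we use that $\bar j$ is equally close to $\bar\alpha$. A polynomial in one variable that vanishes at $\alpha$ cannot have Mahler measure smaller than that of $\alpha$. In two variables the situation is better: there is a polynomial $g$ of degree $L$ with $g(\alpha,\bar\alpha)=0$ whose height is only about $h(\alpha)/L$. If $g(j,\bar j)\neq0$, then Liouville's inequality gives
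\[
\lambda\ll n\bigl(h(\alpha)/L+L\,h(j)\bigr).
\]
For a large constant $L$ this forces $h(\alpha)\ll h(j)$, and we are back in the first case. If $g(j,\bar j)=0$, a result of Andr\'e--Oort type places $(j,\bar j)$ on a modular curve of small level. The point $(\alpha,\bar\alpha)$ is so close that it must lie on the same curve.

Using complex conjugation to obtain a second approximation is a known device, see Bugeaud--Evertse \cite{BE} and Dimitrov--Habegger \cite{DH}. The Andr\'e--Oort step follows K\"uhne \cite{Kuh} and Bilu--Masser--Zannier \cite{BMZ}. We need a version that is independent of the height of the curve; see \cite{Fow} for a recent uniform result in this area.

Throughout, algebraic numbers lie in $\C$, the symbol $j(\cdot)$ denotes Klein's function, and $\F$ is the closed standard fundamental domain. The height of a vector is its projective height, and that of a polynomial is the height of its vector of coefficients; see \cite{BG}. All implied constants are effective, and they are absolute unless a subscript says otherwise.

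\section{Counting singular moduli near a point}

We measure the proximity of $x,y\in\C$ by
\[
\lambda(x,y)=\log\frac{2\max\{1,|x|,|y|\}}{|x-y|}\in[0,\infty].
\]
If $\lambda(x,y)\ge\log8$, then $\max\{1,|x|,|y|\}\le\frac43\max\{1,|x|\}$. With the triangle inequality this gives, for all $x,y,z$,
\begin{equation}\label{eq:triangle}
\lambda(x,z)\ge\min\{\lambda(x,y),\lambda(y,z)\}-\log8 .
\end{equation}
We also use Lemma 1 of \cite{BMZ}:
\begin{equation}\label{eq:growth}
\bigl||j(\tau)|-e^{2\pi\im\tau}\bigr|\le2079\qquad(\tau\in\F).
\end{equation}

\begin{lem}\label{lem:lift}
Let $\tau\in\F$ and $x\in\C$, and suppose that $\lambda=\lambda(j(\tau),x)$ exceeds a suitable absolute constant. Then $x=j(\xi)$ for some $\xi$ with $|\xi-\tau|\ll e^{-\lambda/3}$.
\end{lem}

\begin{proof}
The function $\varphi(z)=(j(\tau+z)-j(\tau))/\max\{1,|j(\tau)|\}$ is bounded on $|z|\le1/4$, uniformly in $\tau$. Write $\varphi(z)=p(z)+O(|z|^4)$ with $p$ a polynomial of degree at most $3$ and $p(0)=0$. Some coefficient of $p$ has modulus $\gg1$, because the ramification indices of $j$ are at most $3$ and $|j'/j|\to2\pi$ at the cusp.

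Given a small $\delta>0$, choose $\rho\in[\delta/2,\delta]$ at distance at least $\delta/16$ from the moduli of the roots of $p$. Then $|p|\gg\delta^3$ on $|z|=\rho$. By Rouch\'e's theorem $\varphi$ takes in $|z|<\delta$ every value of modulus less than a small constant times $\delta^3$. The value we need has modulus at most $3e^{-\lambda}$.
\end{proof}

\begin{lem}\label{lem:sep}
If $j_1\ne j_2$ are singular moduli whose discriminants have modulus at most $X$, then $\lambda(j_1,j_2)\ll\log X$.
\end{lem}

\begin{proof}
We may assume that $\lambda=\lambda(j_1,j_2)$ is large. By Lemma \ref{lem:lift} we have $j_i=j(\tau_i)$ with $|\tau_1-\tau_2|\ll e^{-\lambda/3}$ and $\im\tau_i\ge1/2$. Here $\tau_i=(-b_i+\sqrt{\Delta_i})/(2a_i)$ with integers $b_i$ and $1\le a_i\le X^{1/2}$. Either the real parts differ by at least $1/(2X)$, or the squares of the imaginary parts differ by at least $1/(4X^2)$. Hence $|\tau_1-\tau_2|\gg X^{-5/2}$.
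\end{proof}

For an integer $a\ge1$ let $t(a)$ be the largest integer whose square divides both $a$ and $\Delta$. By Lemma 2.4 of \cite{BHK},
\begin{equation}\label{eq:roots}
\{b\in\Z: b^2\equiv\Delta \bmod a\}\ \text{ is a union of at most $2^{\omega(a)+1}$ classes modulo $a/t(a)$,}
\end{equation}
where $\omega(a)$ is the number of prime divisors of $a$. The next lemma is a rough form of Corollary 2.2 of \cite{Sch}. We repeat the argument because our quadratic forms need not be reduced.

\begin{lem}\label{lem:count}
Let $\tau_0\in\F$ and $0<\delta\le1/4$. The number of $\tau$ with $|\tau-\tau_0|\le\delta$ such that $j(\tau)$ is a singular modulus of discriminant $\Delta$ is $\ll_\eps|\Delta|^\eps(\delta|\Delta|^{1/2}+1)$.
\end{lem}

\begin{proof}
Write $\tau=(-b+\sqrt\Delta)/(2a)$. Then $a$ lies in an interval $I\subseteq(0,|\Delta|^{1/2}]$ of length $|I|\ll\delta|\Delta|^{1/2}$. For given $a$, the integer $b$ lies in an interval of length $4a\delta$. By \eqref{eq:roots} there are $\ll_\eps|\Delta|^\eps(\delta t(a)+1)$ choices for $b$. The lemma follows from
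\[
\sum_{a\in I}t(a)\le\sum_{t^2\mid\Delta,\ t\le|\Delta|^{1/4}}t\Bigl(\frac{|I|}{t^2}+1\Bigr)\ll_\eps|\Delta|^\eps\bigl(|I|+|\Delta|^{1/4}\bigr).\qedhere
\]
\end{proof}

\begin{cor}\label{cor:disp}
Let $|\Delta|$ be sufficiently large, let $J$ be a set of at least $|\Delta|^{0.42}$ singular moduli of discriminant $\Delta$, and let $x\in\C\setminus J$. Then
\[
\sum_{j\in J}\lambda(j,x)\le\max_{j\in J}\lambda(j,x)+\#J\cdot\bigl(0.3\log|\Delta|+O(1)\bigr).
\]
\end{cor}

\begin{proof}
Let the maximum be attained at $j_0$. For $j\neq j_0$ we have $\lambda(j,x)\le\lambda(j,j_0)+\log8$ by \eqref{eq:triangle}. By Lemmas \ref{lem:lift} and \ref{lem:count}, only $O(|\Delta|^{0.41})$ of these $j$ satisfy $\lambda(j,j_0)>0.3\log|\Delta|$. Each of them contributes $O(\log|\Delta|)$ by Lemma \ref{lem:sep}, so together they contribute $O(\#J)$.
\end{proof}

\section{Height bounds}

Let $j$ be a singular modulus of discriminant $\Delta=Df^2$, with $D$ fundamental. Put
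\[
n=\cm(\Delta),\qquad F=\Q(\sqrt\Delta),\qquad R=F(j).
\]
The ring class field $R$ contains all singular moduli of discriminant $\Delta$. It is abelian of degree $n$ over $F$, and $\operatorname{Gal}(R/F)$ permutes these singular moduli transitively. Complex conjugation acts on this group by inversion, so it preserves every field between $F$ and $R$. See \cite[\S9, \S11]{Cox}. The conductor of $R/F$ divides $f$. Writing $\rd$ for the root discriminant, we obtain from the conductor--discriminant formula
\begin{equation}\label{eq:rd}
\rd(k)\le\rd(R)\le|\Delta|^{1/2}\quad\text{for every subfield }k\subseteq R.
\end{equation}

\begin{lem}\label{lem:basic}
We have $n\gg_\eps|\Delta|^{1/2-\eps}$ and
\[
\frac3{\sqrt5}\log|\Delta|-9.79\le h(j)\ll_\eps|\Delta|^\eps .
\]
\end{lem}

\begin{proof}
The first bound is Siegel's theorem combined with the class number formula for orders. It is effective by the recent exclusion of Landau--Siegel zeros \cite{OAI}, which gives $L(1,\chi_D)\gg1/\log|D|$; see \cite[Corollary 3]{Gra}. The lower bound for $h(j)$ is Proposition 4.3 of \cite{BHK}. Finally, summing over reduced forms and using \eqref{eq:growth} and \eqref{eq:roots}, we get
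\[
n\,h(j)\ll|\Delta|^{1/2}\sum_{a\le|\Delta|^{1/2}}\frac{2^{\omega(a)}t(a)}a\ll_\eps|\Delta|^{1/2+\eps}.\qedhere
\]
\end{proof}

This is our only use of \cite{OAI,Gra}. Without them everything below remains true with ineffective constants.

We need the relative Siegel lemma of Bombieri and Vaaler \cite[Theorem 2.9.19]{BG} and a form of Liouville's inequality.

\begin{lem}\label{lem:siegel}
Let $k'/k$ be an extension of number fields of degree $r$. Let $A_1,\dots,A_M\in k'^N$ be non--zero, with $rM<N$. Then there is a non--zero $x\in k^N$ with $A_i\cdot x=0$ for all $i$ and
\[
h(x)\le\frac12\log\rd(k)+\frac r{N-rM}\sum_{i=1}^M\Bigl(h(A_i)+\frac12\log N\Bigr).
\]
\end{lem}

\begin{lem}\label{lem:liouville}
Let $k\subset\C$ be a number field, and let $g\in k[X,Y]$ have degree at most $L\ge1$ in each variable. Suppose that $g(x_1,x_2)\ne0$ and $g(y_1,y_2)=0$, where $x_1,x_2\in k$ and $y_1,y_2\in\C$. Then
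\[
\min_i\lambda(x_i,y_i)\le[k:\Q]\bigl(h(g)+Lh(x_1)+Lh(x_2)+O(L)\bigr).
\]
\end{lem}

\begin{proof}
Call the minimum $\ell$. We may assume $\ell\ge\log 8$. For a place $v$ of $k$ let $|g|_v$ be the largest absolute value of a coefficient, and put $M_v=|g|_v\prod_i\max\{1,|x_i|_v\}^L$. Then $|g(x_1,x_2)|_v\le M_v$ at the finite places and $|g(x_1,x_2)|_v\le(L+1)^2M_v$ at the infinite ones. At the place given by $k\subset\C$ we have
\[
|g(x_1,x_2)|=|g(x_1,x_2)-g(y_1,y_2)|\le e^{O(L)-\ell}M_v .
\]
Now apply the product formula.
\end{proof}

\section{Distance bounds}

The next proposition is a quantitative form of Schneider's theorem on $j(\tau)$. Results of this kind are due to Masser \cite{Mas} and Faisant--Philibert \cite{FP}. The method is classical. We give a proof because we need uniformity up to the cusp.

\begin{prop}\label{prop:trans}
Let $j$ be a singular modulus of discriminant $\Delta$, and let $\beta\ne j$ be algebraic of degree $d$. Then
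\[
\lambda(j,\beta)\ll U^3,\qquad\text{where }U=d\bigl(h(\beta)+\log(d|\Delta|)\bigr).
\]
\end{prop}

\begin{proof}
If $\beta$ is a singular modulus, of discriminant $\Delta'$ say, then $\log|\Delta'|\ll h(\beta)+1$ by Lemma \ref{lem:basic}, and Lemma \ref{lem:sep} suffices. So suppose that it is not, and that $\lambda=\lambda(j,\beta)$ is large. By Lemma \ref{lem:lift} we can write $j=j(\tau)$ and $\beta=j(\xi)$ with
\[
\tau\in\F,\qquad |\xi-\tau|\ll e^{-\lambda/3},\qquad \im\xi\ge0.8 .
\]
Put $y=\lceil\im\tau\rceil$. By \eqref{eq:growth} we have $y\ll1+\log\max\{1,|\beta|\}\ll U$.

\smallskip
\emph{Set--up.} Let $\theta_1,\dots,\theta_4$ be Jacobi's theta functions with nome $e^{\pi i\xi}$, normalized so that $\theta_4(z+1)=\theta_4(z)$. Their series show that
\begin{equation}\label{eq:theta}
|\theta_i(z)|\ll e^{\pi|z|^2/\im\xi},\qquad|\theta_2(0)|\asymp e^{-\pi\im\xi/4},\qquad|\theta_3(0)|\asymp1,
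\end{equation}
and that $|\theta_4(z)|\ge1/2$ for $|z|\le1/20$. Put $\mu=\theta_2(0)^4/\theta_3(0)^4$ and $\omega=\pi\theta_3(0)^2$. Jacobi's function $s=\operatorname{sn}$ satisfies
\[
s(0)=0,\qquad s'(0)=1,\qquad s'^2=W(s),\quad\text{where }W(X)=(1-X^2)(1-\mu X^2).
\]
The function
\[
f(z)=s(\omega z)=\frac{\theta_3(0)}{\theta_2(0)}\,\frac{\theta_1(z)}{\theta_4(z)}
\]
has period lattice $2\Z+\xi\Z$.

From $\beta=256(1-\mu+\mu^2)^3/(\mu^2(1-\mu)^2)$ we see that $h(\mu)\ll h(\beta)+1$ and that $k=\Q(\mu,\tau)$ has degree at most $12d$. Also $h(\tau)\ll\log|\Delta|$. Bounding the discriminant of the minimal polynomial of $\mu$ gives $\log\rd(k)\le\log\rd(\Q(\mu))+\log\rd(\Q(\tau))\ll U$.

Let $\kappa$ be a large absolute constant, on which the implied constants do not depend until the last line of the proof. Choose a multiple $L$ of $y$ in $[\kappa U,2\kappa U]$ and put
\[
L_1=Ly,\qquad L_2=L/y,\qquad B=\kappa^{-1/2}L^3 .
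\]
Then
\begin{equation}\label{eq:B}
dL^2\bigl(h(\beta)+\log(L|\Delta|)\bigr)\ll B\qquad\text{and}\qquad Ly^2\ll B .
\end{equation}

\smallskip
\emph{The auxiliary function.} Let $0\le a<L_1$, $0\le b<L_2$ and $t\le11L^2$. Since $s''=2\mu s^3-(1+\mu)s$, the $t$--th derivative of $s(u)^as(\tau u)^b$ at $u=0$ is a polynomial in $\mu$ and $\tau$ of degree at most $t$ in each. Its coefficients are integers of size $\exp(O(L^2\log L))$. By Lemma \ref{lem:siegel} and \eqref{eq:B} there is a non--zero $P\in k[X,Z]$ with $\deg_XP<L_1$, $\deg_ZP<L_2$ and $d\,h(P)\ll B$ such that
\[
\psi(u)=P\bigl(s(u),s(\tau u)\bigr)
\]
vanishes at $0$ to an order $T\ge\lfloor L^2/2\rfloor$. We normalize one coefficient of $P$ to be $1$. Then all coefficients have modulus at most $e^{O(B)}$.

\smallskip
\emph{We have $T\le11L^2$.} Let $Q\in\C[X,Z]$ be an irreducible factor of $P$, of bidegree $(a,b)$, and let $\nu$ be the order of $Q(s(u),s(\tau u))$ at $0$. If $ab=0$, then $\nu\le1$. Suppose $ab\ne0$ and put
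\[
Q^*=Q_X^2W(X)-\tau^2Q_Z^2W(Z).
\]

Assume that $Q$ divides $Q^*$. Near a general point of the curve $Q=0$ write $X=s(u)$ and $Z=s(v)$. Then $(dv/du)^2=\tau^2$ along the curve, so $Q(s(u),s(\pm\tau u+v_0))$ vanishes identically for some $v_0$. Letting $u$ run through a coset of the period lattice $\Lambda$ of $s$, we see that $\tau\Lambda$ has finite image in $\C/\Lambda$. Thus $\Lambda$ has complex multiplication and $\xi$ is quadratic, contrary to our assumption.

So the resultant of $Q$ and $Q^*$ with respect to $Z$ is a non--zero polynomial in $X$, of degree at most $a(2b+2)+b(2a+2)\le8ab$. The function $Q^*(s(u),s(\tau u))$ is the derivative of $Q(s(u),s(\tau u))$ times a function holomorphic at $0$. Hence the resultant vanishes to order at least $\nu-1$ at $X=0$, and $\nu\le9ab$. Summing over the factors gives $T\le9L_1L_2+L_1+L_2\le11L^2$.

It follows that $\psi^{(T)}(0)/T!$ is a non--zero element of $k$ of height $O(B/d)$. Its modulus is therefore at least $e^{-O(B)}$.

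\smallskip
\emph{Counting zeros.} We compare
\[
\psi(\omega z)=P\bigl(f(z),f(\tau z)\bigr)\qquad\text{and}\qquad\varphi(z)=P\bigl(f(z),f(\xi z)\bigr).
\]
As $|\mu|\ll1$, the differential equation shows that $f$ is holomorphic, with $|f|\le1$ and $|f'|\ll1$, on a disc about $0$ of absolute radius. Put $\rho_0=c/y$ with a small absolute $c>0$. On $|z|\le20\rho_0$ both functions are holomorphic, and
\[
|\psi(\omega z)|\le e^{O(B)},\qquad|\varphi(z)-\psi(\omega z)|\le e^{O(B)}|\xi-\tau| .
\]
By Cauchy's inequality, $|\psi(\omega z_1)|\ge e^{-O(B)}$ for some $|z_1|\le\rho_0$. We apply Cartan's minimum modulus theorem \cite[Lecture 11]{Lev} with center $z_1$. It gives $|\psi(\omega z)|\ge e^{-O(B)}$ on $|z-z_1|\le3\rho_0$, outside discs whose diameters add up to less than $\rho_0$. In particular this bound holds on some circle $|z|=\rho$ with $\rho_0\le\rho\le2\rho_0$.

Suppose that $\lambda/B$ exceeds a sufficiently large absolute constant. Then $|\varphi|\ge e^{-O(B)}$ on this circle, and by Rouch\'e's theorem $\varphi$ has at least $T$ zeros inside it. Since $\varphi(z+2)=\varphi(z)$, the entire function
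\[
\Theta(z)=\theta_4(z)^{L_1}\theta_4(\xi z)^{L_2}\varphi(z)
\]
has at least $T$ zeros within distance $\rho<1/2$ of each even integer. By \eqref{eq:theta} and \eqref{eq:B},
\[
\log|\Theta(z)|\le C_1L|z|^2+O(B)
\]
with an absolute constant $C_1$. Moreover $|\Theta(\rho)|\ge e^{-O(B)}$. For an integer $S\ge1$, Jensen's formula on the disc $|z-\rho|\le6S$ now yields
\[
TS\log2\le49C_1LS^2+O(B).
\]
With $T\ge L^2/3$ and $S=\lfloor L/(500C_1)\rfloor$ we get $L^3\ll B=\kappa^{-1/2}L^3$. This is false for large $\kappa$. Hence $\lambda\ll B\ll U^3$.
\end{proof}

As a first application we obtain a form of Andr\'e's theorem for equal discriminants in which only the degree of the curve matters.

\begin{prop}\label{prop:andre}
Let $j_1,j_2$ be singular moduli of the same discriminant $\Delta$. Suppose that $G(j_1,j_2)=0$ for a non--zero $G\in F[X,Y]$ of degree at most $N$ in each variable. If $|\Delta|\ge c_1(\eps)N^{8+\eps}$, with a suitable effective $c_1(\eps)$, then $\Phi_m(j_1,j_2)=0$ for some $m\le2N$.
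\end{prop}

\begin{proof}
By Lemma \ref{lem:basic} we may assume that $n>16N^2$ and $\log(N|\Delta|)\ll h(j_1)$. Let $\Gamma$ be the orbit of $(j_1,j_2)$ under $\operatorname{Gal}(R/F)$. It has $n$ elements. Let $P$ be an irreducible factor of $G$ in $F[X,Y]$ that vanishes at $(j_1,j_2)$, and hence on $\Gamma$.

We first bound the height of $P$. Among the polynomials of degree at most $4N$ in each variable, the multiples of $P$ form a space of dimension at least $(3N+1)^2$. So vanishing on $\Gamma$ is equivalent to vanishing at a suitable set of at most $(4N+1)^2-(3N+1)^2\le(3N+1)^2$ points of $\Gamma$. By Lemma \ref{lem:siegel} and \eqref{eq:rd}, some non--zero $Q\in R[X,Y]$ of these degrees vanishes on $\Gamma$ and has $h(Q)\ll Nh(j_1)$.

Over $\bar\Q$ the polynomial $P$ splits into distinct conjugate irreducible factors, say $e$ of them. Each has total degree at most $2N/e$ and vanishes at $n/e$ or more points of $\Gamma$. As $n>16N^2$, each divides $Q$ by B\'ezout's theorem. Thus $P$ divides $Q$, and Gelfond's inequality \cite[Theorem 1.6.13]{BG} gives
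\[
h(P)\ll Nh(j_1).
\]
We normalize one coefficient of $P$ to be $1$. Since $[F:\Q]=2$, every non--zero coefficient $\gamma$ then satisfies $\bigl|\log|\gamma|\bigr|\ll Nh(j_1)$.

Choose $(x,y)\in\Gamma$ such that $x$ belongs to the principal form. Write $y=j(\tau)$ with $\tau=(-b+\sqrt\Delta)/(2m)\in\F$. Then $x=j(m\tau)$, so $\Phi_m$ vanishes at $(x,y)$ and therefore at $(j_1,j_2)$. It remains to bound $m$. By \eqref{eq:growth},
\[
\log|x|=\pi|\Delta|^{1/2}+O(1),\qquad\log\max\{1,|y|\}\le\pi|\Delta|^{1/2}/m+O(1).
\]
As $y$ has degree $n>N$ over $F$, the polynomial $P$ involves $X$, and its leading coefficient $p\in F[Y]$ with respect to $X$ does not vanish at $y$. Each root $\beta$ of $p$ has degree at most $2N$ and satisfies $[\Q(\beta):\Q]\,h(\beta)\ll h(p)+N\ll Nh(j_1)$. So Proposition \ref{prop:trans} gives $-\log|y-\beta|\le\lambda(y,\beta)\ll N^3h(j_1)^3$, and
\[
\log|p(y)|\ge-O\bigl(N^4h(j_1)^3\bigr).
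\]
On the other hand, $P(x,y)=0$ implies $|p(y)|\,|x|\le e^{O(Nh(j_1))}\max\{1,|y|\}^N$. Together we obtain
\[
\pi|\Delta|^{1/2}\le\frac Nm\,\pi|\Delta|^{1/2}+O\bigl(N^4h(j_1)^3\bigr).
\]
By Lemma \ref{lem:basic} the error term is less than half of the left--hand side if $c_1(\eps)$ is large. Hence $m\le2N$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

If $j-\alpha$ is a unit, then $\alpha$ is an algebraic integer, and \eqref{eq:smallnorm} holds as soon as $h(j)>0$. The theorem will therefore follow from the next statement.

\begin{prop}\label{prop:key}
Let $\alpha$ be an algebraic integer of degree $d$ that is not a singular modulus. Let $j$ be a singular modulus satisfying \eqref{eq:smallnorm}, whose discriminant satisfies
\begin{equation}\label{eq:large}
|\Delta|>c_2(\eps)\,d^{16+\eps}
\end{equation}
with a sufficiently large effective $c_2(\eps)$. Then
\begin{equation}\label{eq:exc}
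h(j)\le h(\alpha)\qquad\text{and}\qquad n\ll d^4h(\alpha)^2 .
\end{equation}
Moreover, there is an embedding $\sigma$ of $\Q(j,\alpha)$ that induces a quasi--real place of $\Q(\alpha)$ and satisfies $\lambda(\sigma j,\sigma\alpha)\ge nh(\alpha)/(4d)$.
\end{prop}

\begin{proof}
Put $H=\max\{h(j),h(\alpha)\}$ and $\nu=[\Q(j,\alpha):\Q(\alpha)]\ge n/d$. By \eqref{eq:large} and Lemma \ref{lem:basic} we have $\nu\ge|\Delta|^{0.42}$ and $\log(d|\Delta|)\ll h(j)$. For the same reason $n/(d^8h(j)^2)$ is as large as we please.

\smallskip
\emph{Step 1: one pair of conjugates is very close.} For each embedding $\sigma$ of $\Q(j,\alpha)$,
\[
\log|\sigma j-\sigma\alpha|\ge\log\max\{1,|\sigma j|,|\sigma\alpha|\}-\lambda(\sigma j,\sigma\alpha).
\]
Since $j$ and $\alpha$ are algebraic integers, the first term on the right has mean at least $H$. By \eqref{eq:smallnorm}, the mean of $\lambda(\sigma j,\sigma\alpha)$ therefore exceeds $H/2$. Let $\lambda$ be the largest of these numbers. We apply Corollary \ref{cor:disp} to the $\nu$ extensions of each embedding of $\Q(\alpha)$ and find
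\[
H/2\le\lambda/\nu+0.3\log|\Delta|+O(1)\le\lambda/\nu+H/4 .
\]
The last inequality uses Lemma \ref{lem:basic} and $3/(4\sqrt5)>0.33$. After replacing $(j,\alpha)$ by a conjugate pair, we have
\begin{equation}\label{eq:close}
\lambda=\lambda(j,\alpha)=\lambda(\bar j,\bar\alpha)\ge\frac{\nu H}4\ge\frac{nH}{4d}.
\end{equation}
Proposition \ref{prop:trans} gives $\lambda\ll d^3H^3$, so
\begin{equation}\label{eq:nH}
n\ll d^4H^2 .
\end{equation}
This rules out $H=h(j)$, and \eqref{eq:exc} follows. It remains to show that the place given by $\Q(\alpha)\subset\C$ is quasi--real.

\smallskip
\emph{Step 2: a curve of small height through $(\alpha,\bar\alpha)$.} Put $k=R\cap F(\alpha)$ and $d_1=[k(\alpha):k]$. Then $[k:F]\,d_1=[F(\alpha):F]\le d$. As $R/F$ is Galois, $[R(\alpha):R]=d_1$. Hence
\begin{equation}\label{eq:nu}
d\nu=[\Q(j,\alpha):\Q]\ge\tfrac12[R(\alpha):\Q]=nd_1 .
\end{equation}
The field $k$ is stable under complex conjugation, so $[k(\alpha,\bar\alpha):k]\le d_1^2$.

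Let $L=32dd_1$. We apply Lemma \ref{lem:siegel} to the single vector $(\alpha^a\bar\alpha^b)_{0\le a,b\le L}$, whose height is $2Lh(\alpha)$. Note that $(L+1)^2-d_1^2\ge L^2$. In view of \eqref{eq:rd} we obtain a non--zero $g\in k[X,Y]$, of degree at most $L$ in each variable, with $g(\alpha,\bar\alpha)=0$ and
\[
h(g)\le\frac{2d_1^2}L\,h(\alpha)+O(\log|\Delta|)\le\frac{d_1}{16d}\,H+O(h(j)).
\]

\smallskip
\emph{Step 3: the curve passes through $(j,\bar j)$.} Suppose that $g(j,\bar j)\ne0$. We use \eqref{eq:close} and \eqref{eq:nu}, and then Lemma \ref{lem:liouville} over the field $R$ of degree $2n$. This gives
\[
\frac{nd_1}{4d}\,H\le\lambda\le2n\bigl(h(g)+2Lh(j)+O(L)\bigr)\le\frac{nd_1}{8d}\,H+O\bigl(ndd_1h(j)\bigr).
\]
Thus $H\ll d^2h(j)$, and \eqref{eq:nH} yields $n\ll d^8h(j)^2$. This contradicts \eqref{eq:large}. Hence $g(j,\bar j)=0$.

\smallskip
\emph{Step 4: the place is quasi--real.} The norm of $g$ from $k$ to $F$ vanishes at $(j,\bar j)$. Its degree in each variable is at most $[k:F]L\le32d^2$. By \eqref{eq:large} we can apply Proposition \ref{prop:andre} with $N=32d^2$ and with $\eps/2$ in place of $\eps$. So $\Phi_m(j,\bar j)=0$ for some $m\le64d^2$.

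The partial degrees of $\Phi_m$ are $O(m\log2m)$, and its height is $O(m\log^22m)$ by Cohen \cite{Coh}. Suppose that $\Phi_m(\alpha,\bar\alpha)\ne0$. Then Lemma \ref{lem:liouville} over $\Q(\alpha,\bar\alpha)$, a field of degree at most $d^2$, gives
\[
\frac{nH}{4d}\le\lambda\ll d^2\,m\log^2(2m)\,H\ll d^5H .
\]
So $n\ll d^6$, which again contradicts \eqref{eq:large}. Hence $\Phi_m(\alpha,\bar\alpha)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $j-\alpha$ be a unit and suppose that $\Delta$ satisfies \eqref{eq:large}. Proposition \ref{prop:key} attaches a quasi--real place to $\Delta$, which proves (i). The bound in (ii) follows from \eqref{eq:exc} and Lemma \ref{lem:basic}.

Suppose that two such discriminants $\Delta_1\ne\Delta_2$ are attached to the same place, represented by an embedding $\sigma$ of $\Q(\alpha)$. Applying complex conjugation if necessary, we find singular moduli $j_i$ of discriminant $\Delta_i$ with $\lambda(j_i,\sigma\alpha)\ge\cm(\Delta_i)h(\alpha)/(4d)$. By \eqref{eq:exc} and Lemma \ref{lem:basic} we have $\log|\Delta_i|\ll h(\alpha)$ for both $i$. Now \eqref{eq:triangle} and Lemma \ref{lem:sep} give
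\[
\min_i\frac{\cm(\Delta_i)\,h(\alpha)}{4d}\le\lambda(j_1,j_2)+\log8\ll h(\alpha).
\]
So $\cm(\Delta_i)\ll d$ for some $i$, which contradicts \eqref{eq:large}. Hence at most $r(\alpha)$ discriminants satisfy \eqref{eq:large}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:generic}]
The only proper subfield of $K$ is $\Q$, so $K=\Q(\alpha)$. Singular moduli have solvable Galois groups, so $K$ contains no irrational singular modulus.

Let $\alpha_1,\dots,\alpha_d$ be the conjugates of $\alpha$, and suppose that $\Phi_m(\alpha_1,\bar\alpha_1)=0$ for some $m$. Since $\bar\alpha_1\ne\alpha_1$ and the Galois group is doubly transitive, $\Phi_m(\alpha_1,\alpha_i)=0$ for all $i\ge2$. Let $E$ be an elliptic curve over $\Q(\alpha_1)$ with invariant $\alpha_1$. Then all $\alpha_i$ lie in $\Q(\alpha_1,E[m])$. So the simple group $A_{d-1}$ is a subquotient of $\operatorname{GL}_2(\Z/m\Z)$, and hence of $\operatorname{PSL}_2(\mathbb F_\ell)$ for a prime $\ell\ge5$. This is impossible, because the latter group has cyclic Sylow $3$--subgroups while $A_{d-1}$ contains $(\Z/3\Z)^2$. Thus $r(\alpha)=0$, and \eqref{eq:main} holds.

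This leaves finitely many $j$. If $j\notin\Q$, then $j$ has a conjugate $j'\ne j$ over $K$, and
\[
(j-\alpha)-(j'-\alpha)=j-j'
\]
is a unit equation in the field $K(j,j')$. It has finitely many solutions, and they can be effectively determined \cite[Chapter 4]{EG}.
\end{proof}

Finally we show that the exponent in Theorem \ref{thm:main}(i) cannot be less than $2$. Let $j$ be any singular modulus and put $\alpha=j+i(1+\sqrt2)^t$ with an integer $t\ge1$. Then $j-\alpha$ is a unit and $d\le4\cm(\Delta)\ll_\eps|\Delta|^{1/2+\eps}$. For each conjugate $x$ of $\alpha$, the point $(x,\bar x)$ lies on one of the finitely many lines $X+Y=j'+\bar{j'}$, where $j'$ is a conjugate of $j$. Different $t$ give different points, and each of these lines meets each curve $\Phi_m=0$ in a finite set. So for all large $t$ the number $\alpha$ is not a singular modulus and $r(\alpha)=0$, while $|\Delta|\gg_\eps d^{2-\eps}$.

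\end{document}
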